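\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\lk}{{\rm lk\,}}
\newcommand{\st}{{\rm st\,}}
\newcommand{\lrf}[1]{\lfloor #1\rfloor}
\newcommand{\K}{\mathbb{K}}

\title{Tur\'an-type bounds for the gamma-coefficients of flag spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The flag upper bound conjecture predicts that a join of cycles of almost equal lengths has the largest face numbers and $\gamma$-coefficients among flag spheres of given dimension and given number of vertices. We prove an asymptotic form of this conjecture that is uniform in the dimension. Let $\Delta$ be a flag homology sphere of dimension $d-1\geqslant 3$ with $n$ vertices, and put $r=\lrf{d/2}$ and $y=n/r$. We show that
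$|\gamma_k(\Delta)|\leqslant\binom{r}{k}(y+4\sqrt{y}\log y)^k$ for all $k$.
Thus the conjecture holds, for all face numbers and in both parities, after enlarging $n$ by a factor that tends to $1$ as $n/d\to\infty$, however large $d$ is. We then prove an exact inequality between the symmetric decomposition of the $h$-polynomial of a vertex deletion and the $h$-polynomials of vertex links. It reduces a natural form of the conjecture in each odd dimension to the preceding even dimension. The exact conjecture is not settled here.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Ma, Ma, Yeh and Yeh~\cite{MMYY} studied the $\gamma$-coefficients and the symmetric decompositions of many Eulerian-type polynomials. The basic examples, the Eulerian polynomials of types $A$ and $B$, are $h$-polynomials of flag spheres, and the possible $\gamma$-coefficients of flag spheres have been a central question since the work of Gal~\cite{Gal}. This paper treats the upper bound side of that question. Our first goal is a bound that has the conjectured leading term and is uniform in the dimension. Our second goal is an exact inequality that allows an induction on the dimension.

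Let $\Delta$ be a finite simplicial complex of dimension $d-1$, and let $c_i=c_i(\Delta)$ be the number of its faces with $i$ vertices. The {\it face polynomial} and the {\it $h$-polynomial} of $\Delta$ are
$$F_\Delta(s)=\sum_{i=0}^dc_is^i,\qquad h_\Delta(x)=\sum_{i=0}^dh_i(\Delta)x^i=(1-x)^dF_\Delta\left(\frac{x}{1-x}\right).$$
The complex $\Delta$ is {\it flag} if every set of pairwise adjacent vertices is a face. Fix an arbitrary field $\K$. We call $\Delta$ a {\it homology manifold} if the link $\lk G$ of every nonempty face $G$ has the $\K$-homology of a sphere of dimension $d-1-|G|$. We call it a {\it homology sphere} if this also holds for $G=\emptyset$. Throughout the paper we write
$$d=2r+\epsilon,\qquad \epsilon\in\{0,1\}.$$

The following facts are classical.
\begin{proposition}[{\cite{Klee,Stanley}}]\label{DS}
If $\Delta$ is a homology sphere, or a homology manifold of odd dimension, then $h_i(\Delta)=h_{d-i}(\Delta)$ for all $i$. If $\Delta$ is a homology sphere, then moreover $h_i(\Delta)\geqslant0$ for all $i$.
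\end{proposition}

In both cases there is a unique expansion
$$h_\Delta(x)=\sum_{k=0}^{r}\gamma_k(\Delta)x^k(1+x)^{d-2k}.$$
We put $\gamma_\Delta(z)=\sum_k\gamma_k(\Delta)z^k$. Gal~\cite{Gal} conjectured that $\gamma_k(\Delta)\geqslant0$ for flag spheres. Nevo and Petersen~\cite{NP} conjectured further that the numbers $\gamma_k(\Delta)$ count the faces of a balanced complex. Neither conjecture is used below.

For polynomials $p$ and $q$, we write $p\preceq q$ if $q-p$ has nonnegative coefficients. For an integer $m\geqslant0$, define the {\it Tur\'an polynomial}
$$T_r(m;z)=\prod_{i=1}^r(1+m_iz),$$
where $m_1,\ldots,m_r$ are nonnegative integers with sum $m$ that differ by at most one. Let $J_d(n)$ be the join of $r$ cycles whose lengths have sum $n-2\epsilon$ and differ by at most one, suspended once if $\epsilon=1$. For $n\geqslant2d$, this is a flag sphere of dimension $d-1$ with $n$ vertices, and its $\gamma$-polynomial is $T_r(n-2d;z)$. The conjecture of Nevo and Petersen contains the following {\it flag upper bound conjecture}; see also~\cite{AH,LN}.

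\begin{conjecture}\label{UBC}
If $\Delta$ is a flag homology sphere of dimension $d-1$ with $n$ vertices, then $\gamma_\Delta(z)\preceq T_r(n-2d;z)$. In particular, $c_i(\Delta)\leqslant c_i(J_d(n))$ for all $i$.
\end{conjecture}

When $r$ divides $n-2\epsilon$, the first assertion reads
\begin{equation}\label{conjbound}
\gamma_k(\Delta)\leqslant\binom rk\left(\frac{n-2\epsilon}{r}-4\right)^k.
\end{equation}
The case of dimension at most four follows from~\cite{Gal}. Zheng~\cite{Zheng17,Zheng20} proved the inequalities for the face numbers of flag homology manifolds of dimensions three and five. In higher dimensions the main result is due to Adamaszek and Hladk\'y.

\begin{proposition}[\cite{AH}]\label{propAH}
For every even $d\geqslant 4$ there is an integer $n_0(d)$ such that, for $n\geqslant n_0(d)$, the sphere $J_d(n)$ maximizes the face numbers and the $\gamma$-coefficients among flag triangulations of $(d-1)$-dimensional manifolds with $n$ vertices.
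\end{proposition}

See~\cite[Section~2.2]{DFLWZ} for a recent account of the problem. Proposition~\ref{propAH} concerns a fixed odd dimension. The general bounds that apply when $d$ grows with $n$ lose an exponential factor. For example, let $d=2r$ and $y=n/r$, with $y$ large. Up to factors polynomial in $r$, the upper bound theorem~\cite{Stanley} gives about $(ey)^r$ facets, and Zykov's theorem~\cite{Zykov} together with Proposition~\ref{DS} gives about $(2y)^r$ facets. The conjectured number is $y^r$.

Our first main result replaces the constants $e$ and $2$ by $1+o(1)$. Logarithms are natural.

\begin{theorem}\label{thmA}
Let $\Delta$ be a flag homology sphere, or a flag homology manifold of odd dimension. Suppose that $\Delta$ has dimension $d-1\geqslant3$ and $n$ vertices, and put $y=n/r$. Then:

{\it $(i)$} For $0\leqslant k\leqslant r$, we have
$$|\gamma_k(\Delta)|\leqslant\binom rk\left(y+4\sqrt y\,\log y\right)^k.$$

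{\it $(ii)$} There is an integer
$$n'\leqslant n+4\sqrt{nr}\,\log\frac nr+3d$$
such that $\gamma_\Delta\preceq\gamma_{J_d(n')}$, $h_\Delta\preceq h_{J_d(n')}$ and $F_\Delta\preceq F_{J_d(n')}$.

{\it $(iii)$} The number of edges of $\Delta$ is at most
$$\left(1-\frac1r\right)\frac{n^2}{2}+2n\sqrt y.$$
\end{theorem}

By~\eqref{conjbound}, the main term $y$ in $(i)$ cannot be improved. In $(ii)$, the ratio $n'/n$ is at most $1+O(\log y/\sqrt y)$, with an absolute implied constant.

To state the second result, let $v$ be a vertex of a flag homology sphere $\Delta$. The polynomial $h_\Delta(x)-(1+x)h_{\lk v}(x)$ is symmetric with center $d/2$ and has no constant term. So there is a symmetric polynomial $b_v(x)$, with center $(d-2)/2$, such that
\begin{equation}\label{bv}
h_\Delta(x)=(1+x)h_{\lk v}(x)+xb_v(x).
\end{equation}
The deletion of $v$ has $h$-polynomial $h_{\lk v}(x)+xb_v(x)$. Hence $(h_{\lk v},b_v)$ is its symmetric decomposition, in the terminology of~\cite{BS,MMYY}, and $xb_v(x)$ is its theta polynomial~\cite{Ath}. Let $W_v$ be the set of vertices other than $v$ that are not adjacent to $v$.

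\begin{theorem}\label{thmB}
For every vertex $v$ of a flag homology sphere $\Delta$ of dimension $d-1\geqslant 1$, we have
$$h_{\lk v}(x)+(1+x)b_v(x)\preceq\sum_{w\in W_v}h_{\lk w}(x).$$
\end{theorem}

In Section~\ref{sec2} we introduce an expansion of the face polynomial whose coefficients are always nonnegative. Section~\ref{sec3} contains the proof of Theorem~\ref{thmA}. In Section~\ref{sec4} we prove Theorem~\ref{thmB} and apply it to the passage from even to odd dimensions.

\section{A nonnegative expansion of the face polynomial}\label{sec2}

From now on we set $u=s(1+s)$, so that $(1+2s)^2=1+4u$. Let
$$g(x)=\sum_{k=0}^r\gamma_kx^k(1+x)^{d-2k}$$
be a symmetric polynomial with center $d/2$. Then
\begin{equation}\label{transform}
(1+s)^dg\left(\frac{s}{1+s}\right)=\sum_{k=0}^r\gamma_ku^k(1+2s)^{d-2k}=(1+2s)^\epsilon\,\Phi_g(u),
\end{equation}
where
\begin{equation}\label{Phi}
\Phi_g(u)=\sum_{k=0}^r\gamma_ku^k(1+4u)^{r-k}.
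\end{equation}
The map $g\mapsto\Phi_g$ is linear.

\begin{definition}
For $g=h_\Delta$, we write $\Phi_\Delta(u)=\sum_{j=0}^r\varphi_j(\Delta)u^j$ in place of $\Phi_g(u)$. Thus
\begin{equation}\label{Fexp}
F_\Delta(s)=(1+2s)^\epsilon\sum_{j=0}^r\varphi_j(\Delta)s^j(1+s)^j.
\end{equation}
\end{definition}

Substituting $u=z/(1-4z)$ in~\eqref{Phi} gives the inverse relation
\begin{equation}\label{inverse}
\gamma_\Delta(z)=\sum_{j=0}^r\varphi_j(\Delta)z^j(1-4z)^{r-j}.
\end{equation}

\begin{example}\label{exJ}
A cycle of length $m$ has face polynomial $1+mu$, and a pair of points has face polynomial $1+2s$. Face polynomials multiply under joins. Hence $\Phi_{J_d(n)}(u)=T_r(n-2\epsilon;u)$.
\end{example}

\begin{lemma}\label{lucas}
If the symmetric polynomial $g(x)$ has nonnegative coefficients, then so does $\Phi_g(u)$.
\end{lemma}
\begin{proof}
By linearity, we may assume that $g(x)=x^i+x^{d-i}$, where $m=d-2i\geqslant0$. The left side of~\eqref{transform} is then $u^i\left((1+s)^m+s^m\right)$. Define
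$$P_m=(1+s)^m+(-s)^m,\qquad Q_m=\frac{(1+s)^m-(-s)^m}{1+2s}.$$
Both $1+s$ and $-s$ are roots of $t^2=t+u$. So both sequences satisfy $X_{m+1}=X_m+uX_{m-1}$, with $P_0=2$, $P_1=1$, $Q_0=0$ and $Q_1=1$. Hence $P_m$ and $Q_m$ are polynomials in $u$ with nonnegative coefficients. Now $\Phi_g=u^iP_m$ if $d$ is even, and $\Phi_g=u^iQ_m$ if $d$ is odd.
\end{proof}

\begin{lemma}\label{phipos}
Let $\Delta$ be a homology sphere or a homology manifold of odd dimension. Then $0\leqslant\varphi_j(\Delta)\leqslant c_j(\Delta)$ for $0\leqslant j\leqslant r$.
\end{lemma}
\begin{proof}
For spheres, nonnegativity follows from Proposition~\ref{DS} and Lemma~\ref{lucas}. Let $\Delta$ be a homology manifold with $d=2r$. Every vertex link is a homology sphere of dimension $2r-2$, and $F_\Delta'(s)=\sum_vF_{\lk v}(s)$. Since $\mathrm{d}u/\mathrm{d}s=1+2s$, equation~\eqref{Fexp} gives
$$\Phi_\Delta'(u)=\sum_v\Phi_{\lk v}(u).$$
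The right side has nonnegative coefficients, and $\varphi_0(\Delta)=1$. This proves nonnegativity in this case too.

All summands of~\eqref{Fexp} therefore have nonnegative coefficients. The $j$th summand contributes $\varphi_j(\Delta)$ to the coefficient of $s^j$, which gives the upper bound.
\end{proof}

\section{Proof of Theorem~\ref{thmA}}\label{sec3}

In this section $\Delta$ satisfies the hypotheses of Theorem~\ref{thmA}. In particular $r\geqslant2$.

We first note that $n\geqslant2d$. Take a facet $G$. For each $v\in G$, the face $G\setminus\{v\}$ lies in a second facet, whose remaining vertex we call $v'$. By flagness, $v$ is the only vertex of $G$ that is not adjacent to $v'$. So the $d$ vertices $v'$ are distinct. Hence $y\geqslant4$.

For a face $G$, let $n_G$ be the number of vertices of $\lk G$. For $0\leqslant k\leqslant d$, the average of $n_G$ over the faces with $k$ vertices is
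\begin{equation}\label{ak}
a_k=\frac{(k+1)c_{k+1}}{c_k},
\end{equation}
where $c_{d+1}=0$. For $1\leqslant k\leqslant d$, put
$$\beta_k=\frac{n-a_k}{k}.$$

Adamaszek and Hladk\'y~\cite{AH} started from the observation that the Dehn--Sommerville relations force $c_{r+1}$ to be at most a constant, depending on $d$, times $c_r$. That constant is too large when $d$ grows. We work instead at a level $r+m$ slightly above the middle, where the corresponding constant is much smaller. We then carry the information down to all lower levels by the inequality of Moon and Moser~\cite{MM}, whose proof we recall.

\begin{lemma}[\cite{MM}]\label{moon}
We have $\beta_1\geqslant\beta_2\geqslant\cdots\geqslant\beta_d$.
\end{lemma}
\begin{proof}
Let $1\leqslant k\leqslant d-1$, and let $G$ be a face with $k+1$ vertices. For a vertex $w$, count the elements $v\in G$ such that $w\in\lk(G\setminus\{v\})$. There are $k+1$ of them if $w\in\lk G$, and exactly one if $w\in G$. In the remaining case, flagness provides a vertex of $G$ that is not adjacent to $w$, and $v$ must be this vertex. Therefore
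$$\sum_{v\in G}n_{G\setminus\{v\}}\leqslant n+kn_G.$$
Summing over $G$ and using the Cauchy--Schwarz inequality, we obtain
$$c_ka_k^2\leqslant\sum_{|G'|=k}n_{G'}^2\leqslant c_{k+1}(n+ka_{k+1}).$$
Since $c_ka_k=(k+1)c_{k+1}>0$, this says that $(k+1)a_k\leqslant n+ka_{k+1}$. Equivalently, $\beta_k\geqslant\beta_{k+1}$.
\end{proof}

\begin{lemma}\label{above}
For $0\leqslant m\leqslant r$, we have
$$a_{r+m}\leqslant\frac{(r+2)^2}{m+1}.$$
\end{lemma}
\begin{proof}
Fix $0\leqslant j\leqslant r$ and write $(1+s)^j(1+2s)^\epsilon=\sum_ie_is^i$. We claim that
\begin{equation}\label{ratio}
(i+1)e_{i+1}\leqslant(j+2-i)e_i\qquad\text{for }0\leqslant i\leqslant j+\epsilon.
\end{equation}
If $\epsilon=0$, then $(i+1)e_{i+1}=(j-i)e_i$. If $\epsilon=1$, then $e_i=\binom{j+1}{i}\frac{j+1+i}{j+1}$, and so
$$\frac{(i+1)e_{i+1}}{e_i}=(j+1-i)\left(1+\frac1{j+1+i}\right)\leqslant j+2-i.$$
This proves~\eqref{ratio}.

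Let $k=r+m$ and $i=k-j$. Since $j\leqslant r$, we have $i\geqslant m$ and $j+2-i\leqslant r+2-m$. Hence
$$e_{k+1-j}\leqslant\frac{r+2-m}{m+1}\,e_{k-j}.$$
This also holds when $i>j+\epsilon$, because both sides then vanish. Multiply by $\varphi_j(\Delta)$, which is nonnegative by Lemma~\ref{phipos}, and sum over $j$. By~\eqref{Fexp}, we get $(m+1)c_{k+1}\leqslant(r+2-m)c_k$. Consequently,
$$a_k\leqslant\frac{(r+m+1)(r+2-m)}{m+1}\leqslant\frac{(r+2)^2}{m+1}.\qedhere$$
\end{proof}

\begin{lemma}\label{below}
Put $\eta=\min\{1,4/\sqrt y\}$. For $0\leqslant i\leqslant r$, we have
$$a_i\leqslant(r-i)y+i\eta y.$$
\end{lemma}
\begin{proof}
We have $a_0=n$, and $a_i\leqslant n$ for all $i$. So we may assume that $i\geqslant1$ and $\eta=4/\sqrt y$. Take
$$m=\left\lfloor\frac{r+2}{\sqrt y}\right\rfloor.$$
Since $r+2\leqslant2r$ and $y\geqslant4$, we have $m\leqslant2r/\sqrt y\leqslant r$. Lemma~\ref{above} gives
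$$a_{r+m}\leqslant(r+2)\sqrt y\leqslant2r\sqrt y.$$
It follows from Lemma~\ref{moon} that
$$\beta_i\geqslant\beta_{r+m}\geqslant\frac{ry-2r\sqrt y}{r+2r/\sqrt y}=y\,\frac{1-\eta/2}{1+\eta/2}\geqslant y(1-\eta).$$
Hence $a_i=ry-i\beta_i\leqslant(r-i)y+i\eta y$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thmA}:}
\begin{proof}
$\bf(i)$ Let $1\leqslant j\leqslant r$. By~\eqref{ak} and Lemma~\ref{below},
\begin{equation}\label{cj}
c_j=\frac{a_0a_1\cdots a_{j-1}}{j!}\leqslant\binom rjy^j\prod_{i=0}^{j-1}\left(1+\frac{\eta i}{r-i}\right).
\end{equation}
The function $\lambda(t)=\log\left(1+\frac{\eta t}{1-t}\right)$ is increasing on $[0,1)$. Therefore
$$\frac1j\sum_{i=0}^{j-1}\lambda\left(\frac ir\right)\leqslant\frac1r\sum_{i=0}^{r-1}\lambda\left(\frac ir\right)\leqslant I:=\int_0^1\lambda(t)\,\mathrm{d}t.$$
Direct integration gives $I=1$ when $\eta=1$, and $I=\eta\log(1/\eta)/(1-\eta)$ when $\eta<1$. Put $L=ye^I$. From~\eqref{cj} and Lemma~\ref{phipos}, we obtain
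$$0\leqslant\varphi_j(\Delta)\leqslant\binom rjL^j\qquad(0\leqslant j\leqslant r).$$
Comparing coefficients in~\eqref{inverse} now yields
$$|\gamma_k(\Delta)|\leqslant\sum_{j=0}^k\binom rj\binom{r-j}{k-j}L^j4^{k-j}=\binom rk(L+4)^k.$$
It remains to check that
\begin{equation}\label{Lbound}
L+4\leqslant y+4\sqrt y\,\log y.
\end{equation}

Suppose that $4\leqslant y\leqslant16$, so that $L=ey$. The function $4\sqrt y\log y-(e-1)y-4$ is concave for $y\geqslant1$. Its values at $y=4$ and $y=16$ are greater than $0.2$ and $12$, respectively. So~\eqref{Lbound} holds in this range.

Suppose that $y>16$, so that $\eta=4/\sqrt y<1$. The inequality $\log(1/\eta)\leqslant(1-\eta)/\eta$ gives both $I\leqslant1$ and
$$I=\eta\log\frac1\eta+\frac{\eta^2\log(1/\eta)}{1-\eta}\leqslant\eta\left(1+\log\frac1\eta\right).$$
Since $e^I\leqslant1+2I$ for $0\leqslant I\leqslant1$, we get
$$L\leqslant y+8\sqrt y\left(1+\log\frac{\sqrt y}{4}\right)\leqslant y+4\sqrt y\,\log y-3\sqrt y.$$
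As $3\sqrt y>4$, this proves~\eqref{Lbound}.

$\bf(ii)$ Let $M=\lceil y+4\sqrt y\log y\rceil$ and $n'=r(M+4)+2\epsilon$. Then
$$n'\leqslant n+4\sqrt{nr}\,\log y+5r+2\leqslant n+4\sqrt{nr}\,\log y+3d.$$
The $\gamma$-polynomial of $J_d(n')$ is $(1+Mz)^r$, so $\gamma_\Delta\preceq\gamma_{J_d(n')}$ by part $(i)$. The $h$-polynomial and the face polynomial are obtained from the $\gamma$-polynomial by replacing $z^k$ with $x^k(1+x)^{d-2k}$ and with $u^k(1+2s)^{d-2k}$, respectively. These polynomials have nonnegative coefficients in $x$ and in $s$, and the other two inequalities follow.

$\bf(iii)$ By Lemma~\ref{below}, we have $2c_2=na_1\leqslant n(n-y+4\sqrt y)$.
\end{proof}

The following consequence determines the exponential growth rate of the maximum number of facets.

\begin{corollary}
Let $\mu(d,n)$ be the largest number of facets of a flag homology sphere of dimension $d-1\geqslant3$ with $n\geqslant2d$ vertices, and put $y=n/r$. Then
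$$y-2\leqslant\left(\frac{\mu(d,n)}{2^\epsilon}\right)^{1/r}\leqslant y+4\sqrt y\,\log y.$$
\end{corollary}
\begin{proof}
By~\eqref{Fexp}, the number of facets is $2^\epsilon\varphi_r(\Delta)$. The preceding proof gives $\varphi_r(\Delta)\leqslant L^r$, and the upper bound follows from~\eqref{Lbound}. For the lower bound, use Example~\ref{exJ} and $\lrf{(n-2\epsilon)/r}\geqslant y-2$.
\end{proof}

\section{Symmetric decompositions and vertex links}\label{sec4}

\subsection{Proof of Theorem~\ref{thmB}}
\hspace*{\parindent}

We use the following facts about the face ring $\K[\Gamma]$ of a pure complex $\Gamma$ of dimension $d-1$; see~\cite[Chapters~II and~III]{Stanley}.
\begin{itemize}
\item A sequence $\theta=(\theta_1,\ldots,\theta_d)$ of linear forms is a system of parameters if and only if its restriction to every facet is linearly independent.
\item If $\Gamma$ is Cohen--Macaulay, then $\K[\Gamma]/(\theta)$ has Hilbert series $h_\Gamma(x)$ for every such $\theta$. This applies to the star $\st w$ of a vertex $w$ in a homology sphere, whose $h$-polynomial is $h_{\lk w}(x)$.
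\item If $\Gamma$ is a homology sphere, then $A=\K[\Gamma]/(\theta)$ is Gorenstein with socle degree $d$. Thus the multiplication $A_i\times A_{d-i}\to A_d$ is a perfect pairing.
\end{itemize}
The idea is to choose one parameter supported on $v$ and the vertices not adjacent to $v$. Linear forms adapted to the missing edges in this way appear in the work of Caviglia, Constantinescu and Varbaro~\cite{CCV}.

\begin{proof}
Extending the field, we may assume that $\K$ is infinite. Write $W=W_v$, $h_i=h_i(\Delta)$, $\ell_i=h_i(\lk v)$ and $b_v(x)=\sum_ib_ix^i$. Coefficients with indices out of range are zero. By~\eqref{bv},
\begin{equation}\label{bi}
h_i-\ell_i=\ell_{i-1}+b_{i-1}.
\end{equation}

Put $\theta_1=x_v+\sum_{w\in W}x_w$. Every facet meets $\{v\}\cup W$, since otherwise flagness would allow us to add $v$ to it. So $\theta_1$ has a nonzero restriction to every facet, and generic linear forms $\theta_2,\ldots,\theta_d$ complete it to a system of parameters. Let $A=\K[\Delta]/(\theta)$, and let $\mathfrak{a}$ be the ideal of $A$ generated by the $x_w$ with $w\in W$.

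By flagness, the faces of $\Delta$ that avoid $W$ are exactly the faces of $\st v$. Hence $A/\mathfrak{a}=\K[\st v]/(\theta)$, and this ring has Hilbert series $h_{\lk v}(x)$. Using~\eqref{bi}, we get
\begin{equation}\label{dima}
\dim\mathfrak{a}_i=\ell_{i-1}+b_{i-1}.
\end{equation}
An element of $A_i$ that annihilates $\mathfrak{a}$ is orthogonal to $\mathfrak{a}_{d-i}$. Since the pairing is perfect,
\begin{equation}\label{dimann}
\dim\{a\in A_i: a\mathfrak{a}=0\}\leqslant\dim(A/\mathfrak{a})_{d-i}=\ell_{d-i}=\ell_{i-1},
\end{equation}
where the last equality is the symmetry of $h_{\lk v}(x)$.

Now consider the linear maps
$$\mathfrak{a}_i\ \xrightarrow{\ \delta\ }\ \bigoplus_{w\in W}(x_wA)_{i+1}\ \xrightarrow{\ \pi\ }\ \mathfrak{a}_{i+1},$$
where $\delta(a)=(x_wa)_{w\in W}$ and $\pi$ adds the components. The map $\pi$ is surjective. In $A$ we have $\sum_{w\in W}x_w=-x_v$, and $x_vx_w=0$ for all $w\in W$. Therefore
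$$\pi\delta(a)=-x_va=0\qquad\text{for all }a\in\mathfrak{a}_i.$$
The kernel of $\delta$ annihilates $\mathfrak{a}$. By~\eqref{dima} and~\eqref{dimann}, the image of $\delta$ has dimension at least $b_{i-1}$. This image lies in the kernel of $\pi$, so
$$\sum_{w\in W}\dim(x_wA)_{i+1}\geqslant\dim\mathfrak{a}_{i+1}+b_{i-1}=\ell_i+b_i+b_{i-1}.$$

Finally, multiplication by $x_w$ maps $\K[\st w]/(\theta)$ onto $x_wA$ and raises degrees by one. Hence $\dim(x_wA)_{i+1}\leqslant h_i(\lk w)$, and we conclude that
$$\ell_i+b_i+b_{i-1}\leqslant\sum_{w\in W}h_i(\lk w).$$
This is the required inequality between the coefficients of $x^i$.
\end{proof}

\subsection{From even to odd dimensions}
\hspace*{\parindent}

For spheres of odd dimension, Theorem~\ref{thmB} takes the following form.

\begin{proposition}\label{zykov}
Let $v$ be a vertex of a flag homology sphere $\Delta$ of dimension $2r-1\geqslant 1$. Then
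$$\Phi_\Delta(u)\preceq(1+3u)\Phi_{\lk v}(u)+u\sum_{w\in W_v}\Phi_{\lk w}(u).$$
\end{proposition}
\begin{proof}
Applying~\eqref{transform} to~\eqref{bv}, we find that
\begin{equation}\label{PhiDelta}
\Phi_\Delta=(1+4u)\Phi_{\lk v}+u\Phi_{b_v}.
\end{equation}
The polynomial
$$g(x)=\sum_{w\in W_v}h_{\lk w}(x)-h_{\lk v}(x)-(1+x)b_v(x)$$
is symmetric with center $(2r-1)/2$. By Theorem~\ref{thmB}, it has nonnegative coefficients. By Lemma~\ref{lucas}, so does
$$\Phi_g=\sum_{w\in W_v}\Phi_{\lk w}-\Phi_{\lk v}-\Phi_{b_v}.$$
Substituting the resulting bound on $\Phi_{b_v}$ in~\eqref{PhiDelta} finishes the proof.
\end{proof}

For a join of cycles, Proposition~\ref{zykov} is an equality. Let $\mathrm{U}(d)$ denote the following statement: every flag homology sphere $\Delta$ of dimension $d-1$ with $n$ vertices satisfies
$$\Phi_\Delta(u)\preceq T_r(n-2\epsilon;u).$$
By~\eqref{Phi}, \eqref{Fexp} and Example~\ref{exJ}, the first assertion of Conjecture~\ref{UBC} implies $\mathrm{U}(d)$, and $\mathrm{U}(d)$ implies the second assertion.

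\begin{corollary}\label{reduction}
For every $r\geqslant2$, the statement $\mathrm{U}(2r-1)$ implies $\mathrm{U}(2r)$.
\end{corollary}
\begin{proof}
Let $\Delta$ have dimension $2r-1$ and $n$ vertices, and fix $1\leqslant k\leqslant r$. As in Zykov's argument for graphs~\cite{Zykov}, choose a vertex $v$ for which $\varphi_{k-1}(\lk v)$ is largest. Let $m+2$ be the degree of $v$, so that $|W_v|+3=n-m$. Proposition~\ref{zykov} gives
$$\varphi_k(\Delta)\leqslant\varphi_k(\lk v)+(n-m)\varphi_{k-1}(\lk v).$$
By $\mathrm{U}(2r-1)$, we have $\Phi_{\lk v}(u)\preceq T_{r-1}(m;u)$. So $\varphi_k(\Delta)$ is at most the coefficient of $u^k$ in
$$\bigl(1+(n-m)u\bigr)\,T_{r-1}(m;u).$$
This is a product of $r$ factors $1+m_iu$, where the $m_i$ are nonnegative integers with sum $n$. If $m_i\geqslant m_j+2$, then replacing $(m_i,m_j)$ by $(m_i-1,m_j+1)$ decreases no coefficient. Hence the product is $\preceq T_r(n;u)$.
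\end{proof}

The statement $\mathrm{U}(3)$ is trivial, and $\mathrm{U}(5)$ follows from Gal's real-rootedness theorem in dimension four~\cite{Gal}. For spheres, Corollary~\ref{reduction} therefore gives back the inequalities of Zheng~\cite{Zheng17,Zheng20}, whose proofs also proceed through links. The new point is that the reduction covers all face numbers in every odd dimension.

\section{Concluding remarks}

We have proved Conjecture~\ref{UBC} only up to a factor $1+O(\log y/\sqrt y)$ in the number of vertices. In particular, Theorem~\ref{thmA} gives no exact information when $n/d$ is bounded. The argument of Section~\ref{sec3} cannot be exact. In a join of long cycles, faces of the same cardinality may have links of very different sizes, so the Cauchy--Schwarz step in Lemma~\ref{moon} is strict.

By Corollary~\ref{reduction}, the exact conjecture on face numbers would follow in all dimensions from $\mathrm{U}(d)$ for odd $d$. One way to obtain this would be an analogue of Lemma~\ref{moon} with the numbers $\varphi_k$ in place of the numbers $c_k$. We do not know whether such an analogue holds.

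\end{document}
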